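# An unconditional Alon–Boppana theorem for simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parzanchevski and Rosenthal proved an Alon–Boppana theorem for the Hodge Laplacian. It requires a convergent sequence of complexes and one of three side conditions, and its bound is the spectral gap of the limit. We prove an explicit bound that depends only on the dimension and the degrees. Every large connected $k$-regular $d$-complex has normalized spectral gap at most $1-(c-o_k(1))/\sqrt k$. Here $c=1/\sqrt d$ in general, and $c=1$ if $d=2$ or if the codimension-two links are bipartite. The order $k^{-1/2}$ is optimal in every dimension. For expansion of links we obtain the asymptotically sharp constant: Ramanujan complexes are optimal in every dimension.

## 1. Introduction

### 1.1 Definitions

A *$d$-complex* $X$ is a pure $d$-dimensional simplicial complex, finite or infinite. Its $d$-faces are *facets*, and $N(X)\le\infty$ is their number. Its $(d-1)$-faces are *ridges*. The *degree* of a ridge is the number of facets containing it, and $X$ is *$k$-regular* if all ridges have degree $k$. Ridge degrees are always bounded. Nothing is assumed about smaller faces.

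We call $X$ *connected* if any two facets are joined by a chain of facets in which consecutive ones share a ridge. This is $(d-1)$-connectedness in [PR].

As in [PR], give $d$-forms the squared norm $\sum F^2$ and $(d-1)$-forms the squared norm $\sum_\sigma f(\sigma)^2/\deg\sigma$. The upper Laplacian on square-summable $(d-1)$-forms is $\Delta^+=\partial\partial^*$. The *spectral gap* $\lambda(X)$ is the bottom of its spectrum on the orthogonal complement of the square-summable coboundaries. Coboundaries lie in the kernel, so
$$\lambda(X)\le\tilde\lambda(X):=\inf\big(\operatorname{Spec}\Delta^+\setminus\{0\}\big).$$

Let $G$ be a connected graph with random walk operator $P$. Define:

- $\gamma(G)$, the top of the spectrum of $P$ on $\ker(I-P)^\perp$;
- $\rho(G)$, the norm of $P$ on $\ker(I-P^2)^\perp$.

For finite $G$, these are the second eigenvalue and the largest absolute value of an eigenvalue other than $\pm1$. Always $\gamma(G)\le\rho(G)$.

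A *link graph* of $X$ is a connected component of the link of a $(d-2)$-face. Let $\gamma(X)$ and $\rho(X)$ be the suprema of $\gamma(G)$ and $\rho(G)$ over all link graphs.

### 1.2 Previous results

The Alon–Boppana theorem [Al, Ni] says that a large $k$-regular graph has $\lambda\le1-2\sqrt{k-1}/k+o(1)$. Li [Li] proved an analogue for Hecke operators on quotients of a fixed Bruhat–Tits building.

For the Hodge Laplacian, Parzanchevski and Rosenthal [PR, Theorem 3.11] consider complexes $X_n$ converging locally to $X$. They prove $\liminf\lambda(X_n)\le\lambda(X)$ under any one of these conditions:

1. $\lambda(X)\ne0$;
2. zero is a non-isolated point of the spectrum of $X$;
3. the $(d-1)$-skeletons of the $X_n$ form a bounded-degree family of expanders.

Without such a condition the inequality can fail [PR, Theorem 3.10].

This gives no bound in terms of $d$ and $k$ alone, because $\lambda(X)$ is unknown in general. For graphs the regular tree is extremal, but its higher-dimensional analogue is not. For $k>d$ the arboreal complex has gap $1-(2\sqrt{d(k-1)}-d+1)/k$ [PR, Theorem 3.3]. Ramanujan triangle complexes do better, with gap at least $1-2\sqrt{k-1}/k$ [Ga, GP].

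One also cannot simply apply Alon–Boppana to the links, since these may have small diameter. Dikstein and Hopkins point this out in their work on degree lower bounds [DH, §9.2]. A single $k$-regular graph can have $\gamma=0$, and even a sparse one can have $\gamma$ of order $k^{-2/3}$; see Balla, Räty, Sudakov and Tomon [BRST].

Chapman, Linial and Peled [CLP] prove an Alon–Boppana bound for the graph underlying a triangle complex that is both vertex-regular and edge-regular. In that special case, combining [CLP], [BRST] and [Op] gives $\gamma(X)=\Omega(k^{-1/2})$ with a non-sharp constant. Mim [Mi] bounds the gap of a triangle complex by the gaps of its links. I know of no earlier bound that keeps $\lambda$ away from $1$ for all large connected $k$-regular complexes of a given dimension $d\ge2$.

### 1.3 New results

For $d,k\ge2$ put
$$a=\frac1{d-1+\sqrt{d(k+d-1)}},\qquad b=\frac1{d-1+\sqrt{k+d^2-1}}.$$
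Then $a\le b$. For fixed $d$ and large $k$, we have $a\sim(dk)^{-1/2}$ and $b\sim k^{-1/2}$.

In parts (a) and (b) of the next two theorems, $X$ is a connected $d$-complex whose ridge degrees lie in $[m,k]$, where $m\ge1$, and
$$0<\varepsilon\le a,\qquad N(X)>k^{d+1}\varepsilon^{-d(d+1)/2}. \tag{1}$$
In part (c), $X$ is a connected $k$-regular $2$-complex with $k>30^{16}$ and $N(X)>k^7$. Infinite complexes are allowed throughout. The constants in (c) are not optimized.

**Theorem 1 (Hodge Laplacian).**

(a) $\displaystyle\lambda(X)\le\tilde\lambda(X)<1-a+\frac{d-1}m+\varepsilon$.

(b) If all link graphs are bipartite, then $a$ can be replaced by $b$ in this bound. This applies to every $(d+1)$-partite complex.

(c) $\displaystyle\lambda(X)\le\tilde\lambda(X)<1-\frac{1-30k^{-1/16}}{\sqrt k}+\frac1k$.

**Theorem 2 (links).**

(a) $\gamma(X)>a-\varepsilon$.

(b) $\displaystyle\rho(X)>b-\varepsilon\ge\frac1{\sqrt k}-\frac{2d}k-\varepsilon$. No bipartiteness is assumed here.

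(c) $\displaystyle\gamma(X)>\frac{1-30k^{-1/16}}{\sqrt k}$.

Ramanujan complexes have $\gamma=\rho=\sqrt{k-1}/k$, so parts (b) and (c) of Theorem 2 are asymptotically sharp.

Let $\Lambda(d,k)$ be the limit superior of $\lambda(X)$ over finite connected $k$-regular $d$-complexes as $N(X)\to\infty$. Theorem 1 and the examples in Section 6 give, for $k\ge3$,
$$a-\frac{d-1}k\ \le\ 1-\Lambda(d,k)\ \le\ \frac{2\sqrt{k-1}}k .$$
Thus $1-\Lambda(d,k)=\Theta_d(k^{-1/2})$ as $k\to\infty$. I do not determine the leading constant for the Hodge gap. Parts (b) and (c) of Theorem 1 are within a factor $2+o(1)$ of it, and part (a) is within a factor $2\sqrt d+o(1)$.

In the setting of [PR] we obtain the following.

**Corollary 3.** Let $X_n\to X$ in the sense of [PR], where $X$ is infinite and connected with ridge degrees in $[m,k]$. With no side condition,
$$\limsup\lambda(X_n)\le\tilde\lambda(X)\le1-a+\frac{d-1}m.$$
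If the links of the $(d-2)$-faces of $X$ are connected, then also
$$\limsup\lambda(X_n)\le\max\Big\{\lambda(X),\ 1-\frac1d+\frac{d-1}m\Big\}.$$

For such limits, conditions 1–3 can therefore be dropped whenever the $X_n$ expand well enough.

**Idea of the proof.** If a link graph expands better than the threshold, each vertex is adjacent to a definite fraction of it. We show that this density passes from the links to the whole complex, losing about $\gamma$ per dimension. A single vertex is then adjacent to a definite fraction of $X$, which bounds the size of $X$. Part (c) needs a further argument on a ball of radius two.

## 2. Neighborhoods in graphs

Let $P$ be a reversible random walk on a connected, locally finite graph, with vertex weights $w(x)\ge1$. For the simple random walk, $w$ is the degree. Write
$$\langle f,g\rangle=\sum_x w(x)f(x)g(x),\qquad \textstyle\int f=\sum_x w(x)f(x),\qquad W=\sum_xw(x).$$
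For a finite set $S$ put $\pi(S)=w(S)/W$. This is $0$ if the graph is infinite. Let $\Gamma(u)$ be the set of neighbors of $u$.

An eigenfunction with eigenvalue $1$ is constant, and one with eigenvalue $-1$ has constant absolute value. Each of these eigenspaces has dimension at most one, and both vanish in $\ell^2(w)$ if the graph is infinite. So if $\gamma(G)\le\gamma\le1$, every finitely supported $f$ satisfies
$$\langle f,Pf\rangle\le\gamma\|f\|^2+(1-\gamma)\frac{(\int f)^2}{W}. \tag{2}$$
For finite graphs the converse also holds.

Define
$$z_1(\gamma)=\frac{1-k\gamma^2}{2+(k+1)\gamma},\qquad z_2(\gamma)=\frac{1-k\gamma^2}{2+2\gamma}.$$
The next lemma is a pointwise form of the standard trace estimates; compare [BRST].

**Lemma 4.** Let $G$ be a connected graph with degrees between $1$ and $k$, let $u$ be a vertex, and let $0\le\gamma<1$.

1. If $\gamma(G)\le\gamma$, then $(1-\gamma)\pi(\Gamma(u))\ge z_1(\gamma)$.
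2. If $\rho(G)\le\gamma$, then $(1-\gamma)\pi(\Gamma(u))\ge z_2(\gamma)$.

In both cases $G$ is finite if $k\gamma^2<1$.

*Proof.* Put $S=\Gamma(u)$, $p=w(u)$ and $s=w(S)$. Then $s\le kp$.

For the first part take $f=(\beta s/p)\mathbf 1_u+\mathbf 1_S$ with $\beta>0$. We have
$$\langle f,Pf\rangle\ge2\beta s,\qquad\|f\|^2\le(k\beta^2+1)s,\qquad\textstyle\int f=(1+\beta)s.$$
By (2),
$$(1-\gamma)\pi(S)\ge\frac{2\beta-\gamma k\beta^2-\gamma}{(1+\beta)^2}.$$
For $\beta=(1+\gamma)/(1+k\gamma)$ the right side equals $z_1(\gamma)$.

For the second part, $P\mathbf 1_u$ is supported on $S$ and has integral $p$. The projection of $\mathbf 1_u$ onto $\ker(I-P^2)$ has squared norm at most $2p^2/W$. Cauchy–Schwarz and the spectral theorem give
$$\frac{p^2}s\le\|P\mathbf 1_u\|^2\le\gamma^2p+2(1-\gamma^2)\frac{p^2}W.$$
Multiplying by $s/p^2$ yields $1\le k\gamma^2+2(1-\gamma^2)\pi(S)$, which is the claim.

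If $k\gamma^2<1$, both parts give $\pi(S)>0$, so $G$ is finite. ∎

## 3. From the links to the whole complex

Let $Y$ be a $j$-complex in which every vertex lies in finitely many facets. Let $w(\sigma)$ be the number of facets containing the face $\sigma$. The *skeleton* of $Y$ is its underlying graph with the reversible walk
$$P(v,x)=\frac{w(vx)}{j\,w(v)}.$$
For $j=1$ this is the simple random walk. For $j\ge2$, the distribution $P(v,\cdot)$ is the stationary distribution $\pi_v$ of the skeleton of the link $Y_v$.

The next lemma is Oppenheim's trickle-down theorem [Op]. We include the proof because we also need it for infinite complexes.

**Lemma 5.** Let $Y$ be a connected $j$-complex, $j\ge2$, with finite connected vertex links. Suppose their skeletons have second eigenvalue at most $\gamma'\in[0,\frac12)$. Then the skeleton $G$ of $Y$ has $\gamma(G)\le\gamma'/(1-\gamma')$.

*Proof.* Let $P_v$ be the walk on the skeleton of $Y_v$. Summing over facets gives
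$$\langle f,Pf\rangle=\sum_vw(v)\langle f,P_vf\rangle_{\pi_v},\qquad\|f\|^2=\sum_vw(v)\|f\|_{\pi_v}^2.$$
The $\pi_v$-mean of $f$ is $Pf(v)$. Applying (2) in every link, we get
$$\langle f,Pf\rangle\le\gamma'\|f\|^2+(1-\gamma')\|Pf\|^2.$$
So every $t\in\operatorname{Spec}P$ satisfies $(1-t)(\gamma'-(1-\gamma')t)\ge0$. That is, either $t=1$ or $t\le\gamma'/(1-\gamma')<1$. An isolated point of the spectrum is an eigenvalue, so $1$ is not in the spectrum of $P$ on $\ker(I-P)^\perp$. ∎

Disconnected links are handled by splitting vertices.

**Lemma 6.** Let $Y$ be a connected $j$-complex, $j\ge2$. There is a connected $j$-complex $Y'$ with connected vertex links, and a simplicial map $Y'\to Y$ that is bijective on facets and on ridges. The two complexes have the same ridge degrees and the same link graphs.

*Proof.* For each vertex $v$, partition the facets containing $v$ into classes connected through ridges containing $v$. Create one copy of $v$ for each class. Lift each facet by using, for each of its vertices, the copy belonging to that facet's class. These lifts are the facets of $Y'$.

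Two facets that share a ridge use the same copy of every vertex of that ridge. So ridges lift uniquely, and incidence between ridges and facets is preserved. Hence $Y'$ is connected with the same degrees, and its vertex links are connected by construction.

A link graph at a $(j-2)$-face $\tau$ is explored by crossing ridges that contain $\tau$. Such crossings do not change the lift of $\tau$. Thus link graphs lift isomorphically, and every link graph of $Y'$ arises in this way. ∎

**Proposition 7.** Let $X$ be a connected $d$-complex, $d\ge2$, with ridge degrees at most $k$. Let $0\le\gamma<1$. Assume either that $\gamma(X)\le\gamma$ and $z=z_1(\gamma)$, or that $\rho(X)\le\gamma$ and $z=z_2(\gamma)$. If
$$\kappa:=z-(d-1)\gamma>0,$$
then $X$ is finite and $N(X)\le k^{d+1}\kappa^{-d(d+1)/2}$.

*Proof.* Since $(d-1)\gamma<z\le\frac12$, we have $d\gamma<1$. For $1\le j\le d$ define
$$\gamma_j=\frac\gamma{1-(j-1)\gamma},\qquad\theta_j=\frac{z-(j-1)\gamma}{1-j\gamma}\ \ge\kappa.$$
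For $2\le j\le d$ we have $\gamma_{j-1}<\frac12$ and
$$\gamma_j=\frac{\gamma_{j-1}}{1-\gamma_{j-1}},\qquad\theta_j=\frac{\theta_{j-1}-\gamma_j}{1-\gamma_j}. \tag{3}$$

Call a connected $j$-complex *admissible* if its ridge degrees are at most $k$ and its link graphs satisfy the spectral hypothesis imposed on those of $X$. We prove by induction on $j$ that every admissible $j$-complex $Y$ is finite and has these properties:

- (i) its skeleton has second eigenvalue at most $\gamma_j$;
- (ii) $\pi(\Gamma(u))\ge\theta_j$ for every vertex $u$;
- (iii) $\pi(u)\ge\kappa^j/k$ for every vertex $u$;
- (iv) $N(Y)\le k^{j+1}\kappa^{-j(j+1)/2}$.

For $j=1$ the only link graph is $Y$ itself, so (i) holds. Lemma 4 gives finiteness and (ii). Property (iii) follows from $\pi(\Gamma(u))\le k\pi(u)$. Finally, $N(Y)\le W=w(u)/\pi(u)\le k^2/\kappa$.

Let $j\ge2$. Properties (i)–(iv) pass from the complex $Y'$ of Lemma 6 to $Y$. Indeed, pulling a function back to $Y'$ preserves every term in (2), and identifying vertices cannot decrease the measure of a vertex or of its neighborhood. So we may assume that the vertex links of $Y$ are connected.

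These links are admissible $(j-1)$-complexes, so the induction hypothesis applies to them. In particular they are finite. By Lemma 5, the skeleton of $Y$ satisfies (2) with $\gamma_j$.

Fix a vertex $u$ and put $S=\Gamma(u)$, a finite set. If $v\in S$, then $u$ is a vertex of $Y_v$, and all its neighbors in $Y_v$ belong to $S$. By (ii) for $Y_v$,
$$P(v,S)=\pi_v(S)\ge\theta_{j-1}.$$
Now apply (2) to $\mathbf 1_S$:
$$\theta_{j-1}w(S)\le\langle\mathbf 1_S,P\mathbf 1_S\rangle\le\big(\gamma_j+(1-\gamma_j)\pi(S)\big)w(S).$$
By (3), $\pi(S)\ge\theta_j>0$. Hence $Y$ is finite, and (i) and (ii) hold.

Stationarity and (iii) for the links give
$$\pi(u)=\sum_{v\in S}\pi(v)\pi_v(u)\ge\theta_j\,\frac{\kappa^{j-1}}k\ge\frac{\kappa^j}k,$$
which is (iii). Lastly, $N(Y)\le W=N(Y_u)/\pi(u)$. Together with (iii) for $Y$ and (iv) for $Y_u$, this proves (iv). ∎

**Proof of Theorem 2(a) and (b).** The equation $z_1(\gamma)=(d-1)\gamma$ is equivalent to
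$$(dk+d-1)\gamma^2+2(d-1)\gamma=1,$$
whose positive root is $a$. The function $z_1$ decreases on $[0,a]$. So for $\gamma=a-\varepsilon$ we have $\kappa\ge(d-1)\varepsilon\ge\varepsilon$. If $\gamma(X)\le a-\varepsilon$, Proposition 7 contradicts (1).

Likewise, $z_2(\gamma)=(d-1)\gamma$ is equivalent to
$$(k+2d-2)\gamma^2+2(d-1)\gamma=1,$$
whose positive root is $b$. The same argument gives $\rho(X)>b-\varepsilon$. Finally, $b\ge1/(\sqrt k+2d)\ge k^{-1/2}-2d/k$. ∎

## 4. The sharp one-sided bound in dimension two

We prove Theorem 2(c). Put $\eta=30k^{-1/16}<1$. Suppose, for a contradiction, that $N(X)>k^7$ and $\gamma(X)\le(1-\eta)/\sqrt k$. Set
$$M=\frac2\eta=\frac{k^{1/16}}{15}>2,\qquad L=128M^2.$$

By Lemma 6 we may assume that each link $X_v$ is a connected $k$-regular graph. Its vertex set is $\Gamma(v)$. By Lemma 4 it has a finite number $n_v$ of vertices, and
$$\frac k{n_v}\ge\frac{1-(1-\eta)^2}{2+(k+1)/\sqrt k}\ge\frac\eta{2\sqrt k}.$$
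Thus
$$n_v\le n:=Mk^{3/2}. \tag{4}$$
Let $A_v$ be the adjacency matrix of $X_v$, and let $|f|$ denote the unweighted Euclidean norm. Inequality (2) gives
$$f^{\mathsf T}A_vf\le\sqrt k\,|f|^2+\frac k{n_v}\Big(\sum_xf(x)\Big)^2. \tag{5}$$

We will define *parents* of the vertices in a ball. Every vertex will have few parents, while each vertex near the center will be a parent of most of its neighbors. A double count shows that these facts are incompatible.

**Step 1: a height function.** Fix a vertex $u$, and let $S$ be the ball of radius two about $u$ in the skeleton. Since $w(v)=kn_v/2$ and $|S|\le2n^2$,
$$\pi(S)\le\frac{kn^3}{3k^7}\le\frac1{2\sqrt k}.$$
By Lemma 5, the skeleton satisfies (2) with $\gamma=1/(\sqrt k-1)\le3/(2\sqrt k)$. For $f$ supported on $S$ we have $(\int f)^2\le w(S)\|f\|^2$, and hence $\langle f,Pf\rangle\le(2/\sqrt k)\|f\|^2$.

Let $h>0$ be the Perron eigenvector of the restriction of $P$ to $S$, extended by zero outside $S$. Since $P(v,\cdot)$ is uniform on $\Gamma(v)$,
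$$\sum_{x\in\Gamma(v)}h(x)\le\frac{2n_v}{\sqrt k}\,h(v)\le2Mk\,h(v)\qquad(v\in S). \tag{6}$$
For $v\in S$ put
$$U_v=\{x\in\Gamma(v):h(x)\ge h(v)/L\}.$$
Call $t\in\Gamma(v)$ a *parent* of $v$ if at least $k/2$ of its neighbors in $X_v$ lie in $U_v$.

**Step 2: every $v\in S$ has at most $480L^3M$ parents.** Let $C$ be the set of parents of $v$. Put $c=|C|$ and $r=|U_v|$. By (6), $r\le2Ln_v/\sqrt k$. Also
$$\frac{kc}2\le\mathbf 1_C^{\mathsf T}A_v\mathbf 1_{U_v}\le kr,$$
so $c\le2r$.

Apply (5) to $f=\alpha\mathbf 1_C+\mathbf 1_{U_v}$ with $\alpha>0$. The two sets may overlap, so we use $(x+y)^2\le2x^2+2y^2$. This gives
$$\begin{aligned}\alpha kc&\le2\alpha^2c\Big(\sqrt k+\frac{kc}{n_v}\Big)+2r\Big(\sqrt k+\frac{kr}{n_v}\Big)\\&\le10L\sqrt k\,\alpha^2c+6L\sqrt k\,r.\end{aligned}$$
Taking $\alpha=\sqrt k/(20L)$ and using (4), we obtain
$$c\le\frac{240L^2r}k\le\frac{480L^3n_v}{k^{3/2}}\le480L^3M.$$

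**Step 3: every $t\in\Gamma(u)$ is a parent of most of its neighbors.** Note that $\Gamma(t)\subseteq S$. Let $B_t$ be the set of $v\in\Gamma(t)$ of which $t$ is not a parent. Count the ordered pairs $(v,x)$ such that $tvx$ is a triangle and $h(v)>Lh(x)$.

Each $v\in B_t$ is the first entry of more than $k/2$ such pairs. By (6) applied at $x$, each $x\in\Gamma(t)$ is the second entry of at most $2Mk/L$ pairs. Therefore
$$|B_t|\le\frac{4M}L\,n_t. \tag{7}$$

**Step 4: most two-step walks from $u$ in $X_t$ end outside $B_t$.** Fix $t\in\Gamma(u)$ and write $A=A_t$. Let $R$ be the set of the $k$ neighbors of $u$ in $X_t$, and let $g=A\mathbf 1_R$. Then $g(v)$ counts the two-step walks from $u$ to $v$ in $X_t$. There are $k^2$ such walks in all.

Write $\mathbf 1_R=f_0+f_1$, where $f_0$ is constant and $f_1$ is orthogonal to the constants. Then $|f_0|^2=k^2/n_t$ and $|f_1|^2\le k$. Since $\mathbf 1_R^{\mathsf T}A\mathbf 1_R\ge0$, we have $f_1^{\mathsf T}Af_1\ge-k|f_0|^2$.

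On the orthogonal complement of the constants, every eigenvalue $s$ of $A$ lies in $[-k,\sqrt k]$. It therefore satisfies $s^2\le k^{3/2}-(k-\sqrt k)s$. Hence $|Af_1|^2\le k^{5/2}+k^2|f_0|^2$. Using (4) and $M>2$,
$$|g|^2\le k^{5/2}+\frac{2k^4}{n_t}\le\frac{2Mk^4}{n_t}.$$
By Cauchy–Schwarz and (7),
$$\sum_{v\in B_t}g(v)\le\sqrt{\frac{8M^2}L}\;k^2=\frac{k^2}4. \tag{8}$$

**Step 5: the double count.** Let $\Omega$ be the set of ordered triples $(t,t',v)$ such that $utt'$ and $tt'v$ are triangles. We allow $v=u$, so $|\Omega|=n_uk^2$.

By (8), $t$ is a parent of $v$ for at least three quarters of the triples. The set $\Omega$ is invariant under swapping $t$ and $t'$. So $t'$ is a parent of $v$ for at least three quarters of the triples.

To specify a triple of the latter kind, choose $t\in\Gamma(u)$, then $v\in\Gamma(t)$, and then a parent $t'$ of $v$. By (4) and Step 2,
$$\tfrac34n_uk^2\le n_u\cdot Mk^{3/2}\cdot480L^3M.$$
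It follows that
$$\sqrt k\le640\cdot128^3M^8=\frac{640\cdot128^3}{15^8}\sqrt k<\sqrt k.$$
This contradiction proves Theorem 2(c). ∎

## 5. The Hodge Laplacian

Garland's method bounds the spectral gap from below in terms of the links. We need a bound in the other direction. For the unnormalized Laplacian in dimension two, the following inequality and its test form appear in [Mi].

**Lemma 8.** If all ridges of a $d$-complex $X$ have degree at least $m$, then
$$\tilde\lambda(X)\le1-\gamma(X)+\frac{d-1}m.$$

*Proof.* Let $G$ be a link graph at an oriented $(d-2)$-face $\tau$, with simple random walk $P$. Fix $\xi>0$. Choose a nonzero $g\in\ker(I-P)^\perp$ whose spectral support lies in $[\gamma(G)-\xi,\gamma(G)]$. Then
$$E:=\langle g,(I-P)g\rangle>0,\qquad\|(I-P)g\|^2\le(1-\gamma(G)+\xi)E.$$

Define a $(d-1)$-form by $f([\tau,x])=\deg(\tau x)\,g(x)$ for $x\in G$, and let $f$ vanish on all other ridges. Put $F=\partial^*f$. This form is supported on the facets $\tau xy$ with $xy$ an edge of $G$, where
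$$F([\tau,x,y])=(-1)^{d-1}\big(g(y)-g(x)\big).$$
So $\|F\|^2=E$.

On a ridge $\tau x$ with $x\in G$, we have $\partial F=\pm\deg(\tau x)\,(I-P)g(x)$. These ridges contribute $\|(I-P)g\|^2$ to $\|\partial F\|^2$.

Each facet $\tau xy$ has $d-1$ further ridges. Such a ridge $\sigma$ lies in only one facet containing $\tau$, namely $\sigma\cup\tau$. These ridges therefore contribute at most $(d-1)E/m$. Altogether,
$$\|\partial F\|^2\le\Big(1-\gamma(G)+\xi+\frac{d-1}m\Big)\|F\|^2.$$

The form $F$ is nonzero and orthogonal to $\ker\partial$. The operators $\partial^*\partial$ and $\partial\partial^*$ have the same nonzero spectrum, so $\|\partial F\|^2\ge\tilde\lambda(X)\|F\|^2$. Now let $\xi\to0$ and take the supremum over $G$. ∎

**Proof of Theorem 1.** Parts (a) and (c) follow from Lemma 8 and the corresponding parts of Theorem 2.

A bipartite graph has symmetric spectrum, so $\gamma(G)=\rho(G)$ whenever $\rho(G)>0$. If all link graphs are bipartite, Theorem 2(b) therefore gives $\gamma(X)=\rho(X)>b-\varepsilon$. Lemma 8 then gives part (b). ∎

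**Proof of Corollary 3.** By [PR, Theorem 3.8], every point of $\operatorname{Spec}\Delta_X^+$ is a limit of points $t_n\in\operatorname{Spec}\Delta^+_{X_n}$. If the limit is nonzero, then $\lambda(X_n)\le t_n$ for large $n$. Hence $\limsup\lambda(X_n)\le\tilde\lambda(X)$. The bound on $\tilde\lambda(X)$ is Theorem 1(a) with $\varepsilon\to0$.

For the second assertion we may assume $\tilde\lambda(X)>1-1/d+(d-1)/m$. Lemma 8 then gives $\gamma(X)<1/d$. We now use Garland's argument [Ga].

Let $f$ be orthogonal to the square-summable coboundaries. For each $(d-2)$-face $\tau$, put $f_\tau(x)=f([\tau,x])/\deg(\tau x)$, and let $P_\tau$ be the simple random walk on the link of $\tau$. Expanding $\Delta^+$ gives
$$\langle\Delta^+f,f\rangle=\|f\|^2-\sum_\tau\langle f_\tau,P_\tau f_\tau\rangle,\qquad\sum_\tau\|f_\tau\|^2=d\|f\|^2.$$
If the link of $\tau$ is finite, orthogonality to the coboundary of $\mathbf 1_\tau$ says that $\int f_\tau=0$. Since all these links are connected, $\langle f_\tau,P_\tau f_\tau\rangle\le\gamma(X)\|f_\tau\|^2$ for every $\tau$, whether its link is finite or infinite.

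Thus $\lambda(X)\ge1-d\gamma(X)>0$. This forces $\lambda(X)=\tilde\lambda(X)$, and the first assertion finishes the proof. ∎

## 6. Sharpness

**Links.** Let $q$ be a prime power and $k=q+1$. The Bruhat–Tits building of type $\tilde A_d$ over $\mathbb F_q((t))$ is a connected $k$-regular $d$-complex. It has arbitrarily large finite quotients with the same links, including Ramanujan complexes [LSV].

Its link graphs are copies of $K_{k,k}$ or of the incidence graph of the projective plane over $\mathbb F_q$. The latter always occurs, and has adjacency eigenvalues $\pm k$ and $\pm\sqrt q$. Hence
$$\gamma(X)=\rho(X)=\frac{\sqrt{k-1}}k.$$
For these $k$, Theorem 2(b) is sharp up to an additive $2d/k$, and Theorem 2(c) is sharp up to a factor $1+o(1)$.

For a general degree bound $k$, take a prime $q<k$ with $q=(1-o(1))k$. It follows that, for each fixed $d\ge2$, the least limiting value of $\rho$ among large connected complexes of degree at most $k$ is $(1+o(1))/\sqrt k$.

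**The Hodge gap.** Let $k\ge3$. By [MSS] there are arbitrarily large connected $k$-regular bipartite graphs $G$ whose second adjacency eigenvalue is at most $2\sqrt{k-1}$. Let $X$ be the join of $G$ with $d-1$ copies of a set of $k$ isolated points. Then $X$ is a connected, $k$-regular, $(d+1)$-partite $d$-complex.

The augmented chain complex of a join is, up to a shift, the tensor product of those of its factors. So its full unnormalized Laplacian is the sum of the full Laplacians of the factors, each of which is positive semidefinite. In degree $d-1$, every tensor summand has one of the following factors:

- $C_0(G)$, on which the full Laplacian is at least $k-2\sqrt{k-1}$;
- $C_{-1}$ of a $k$-point set, on which the full Laplacian equals $k$.

On $(d-1)$-cycles the full unnormalized Laplacian equals $k\Delta^+$. Therefore
$$\lambda(X)\ge1-\frac{2\sqrt{k-1}}k.$$
This proves the upper bound on $1-\Lambda(d,k)$, and shows that the order $k^{-1/2}$ is optimal in every part of Theorem 1.
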